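\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Witt}{\mathrm W}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\res}{res}

\title{Klein's formula in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

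\begin{document}

\begin{abstract}
Klein proved in 1876 that the number of real flexes of a generic real plane curve of degree $d$, plus twice the number of its solitary bitangents, is $d(d-2)$. We extend this formula to hypersurfaces of every dimension $m$. For each partition of $m$ we obtain a signed count of real multitangent lines which does not depend on the hypersurface, and whose value is a product of linear functions of $d$. We show that the resulting lower bounds are all attained, and that every invariant count of this kind is a linear combination of ours.

We also lift the formulas to the Witt ring of any field of characteristic zero or greater than $d$. In particular, we find the correction term which makes the quadratic count of highly tangent lines invariant.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Pl\"ucker's formulas count the flexes and bitangents of a complex plane curve. Over the reals they have a companion, due to Klein \cite{klein}. If a generic real plane curve of degree $d$ has $i$ real flexes and $t_0$ solitary bitangents (real lines tangent at two conjugate points), then
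\begin{equation}\label{eq:klein}
i+2t_0=d(d-2).
\end{equation}

Feh\'er and Juh\'asz \cite{fj} studied Pl\"ucker formulas for lines tangent to complex hypersurfaces of any dimension. In this paper we find the corresponding Klein formulas, first over $\R$ and then over other fields. The usual tool, the Euler class of a bundle of principal parts, does not suffice. Already for lines with a single point of high contact this bundle is not relatively orientable, and it gives no invariant count \cite{mmo}. Formula \eqref{eq:klein} suggests the remedy: several kinds of tangency have to be counted together.

\subsection{Klein numbers}

Throughout the paper $V$ is a vector space of dimension $m+2$ with $m\ge1$, and $f\in\Pol^d(V)$ is a form of degree $d\ge 2m+1$. It defines a hypersurface of dimension $m$ in $\PP(V)$. We write
\[ D=d-2m,\qquad P_m(d)=d(d-2)\cdots(d-2m+2),\qquad P_0(d)=1. \]

Let $L=\PP(W)$ be a line with $f|_W\ne0$, and let $\lambda_p$ be the multiplicities of the roots $p$ of $f|_W$ over an algebraic closure. The \emph{tangency divisor} of $L$ is
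\[ R_L=\sum_p(\lambda_p-1)\,p, \]
and its degree is the \emph{excess} of $L$, or of $f|_W$. If $f|_W=0$, the excess is infinite.

\begin{definition}
A \emph{Pl\"ucker line} of $f$ is a line of excess $2m$. Equivalently, $f|_W$ is nonzero and has exactly $D$ distinct roots.
\end{definition}

The Grassmannian $\Gr_2(V)$ has dimension $2m$, so a generic $f$ has finitely many Pl\"ucker lines. The number of those whose multiple roots have multiplicities $\lambda$ is the Pl\"ucker number $\Pl_\lambda(d)$ of \cite{fj}.

The \emph{type} of an effective divisor is the partition formed by its multiplicities.

\begin{definition}
Let $f$ be real and let $L$ be a real Pl\"ucker line. A \emph{half} of $L$ is an effective divisor $A$ on $L(\C)$ with $A+\bar A=R_L$. For a partition $\nu$ of $m$, let $w_\nu(L)$ be the number of halves of type $\nu$. The line is \emph{balanced} if it has a half, that is, if all real roots of $f|_W$ have odd multiplicity.
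\end{definition}

\begin{example}
For a plane curve, a real flex line has one half, a solitary bitangent has two, and a bitangent with real contact points has none. So the left-hand side of \eqref{eq:klein} is the total number of halves.
\end{example}

\begin{definition}
Let $\nu=(\nu_1,\dots,\nu_k)=(1^{e_1}2^{e_2}\cdots)$ be a partition of $m$. Its \emph{Klein number} is
\[ \Kl_\nu(d)=P_m(d)\cdot\frac{D(D-1)\cdots(D-k+1)}{\prod_j e_j!}. \]
\end{definition}

\subsection{Calculating with halves}

A real Pl\"ucker line is balanced exactly when $R_L$ is the divisor of a nonnegative binary form. Nonnegative forms make up a convex cone. We use this convexity twice. First, it coorients the corresponding real coincident root strata, which gives every balanced line a sign $\eps(L)=\pm1$. For plane curves the sign is always $+1$. Second, it lets us compute the Euler class of a real vector bundle whose zeros are the halves.

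The signs are defined for \emph{regular} forms, those satisfying the transversality condition of Definition \ref{def:regular}. A generic form is regular.

\subsection{Results and structure of the paper}

The main result is stated in Section \ref{sec:signed} and proved in Section \ref{sec:proof}. Earlier work is discussed in Section \ref{sec:earlier}.

\medskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{For every regular real form $f$ and every partition $\nu$ of $m$,
\[ \sum_L\eps(L)\,w_\nu(L)=\Kl_\nu(d), \]
where $L$ runs over the balanced lines of $f$.}
\medskip

For $\nu=(m)$ it reads
\begin{equation}\label{eq:onepart}
N_{2m+1}+2N_{m+1,\overline{m+1}}=d(d-2)\cdots(d-2m).
\end{equation}
Here $N_{2m+1}$ is the signed number of real lines with a contact of order $2m+1$, and $N_{m+1,\overline{m+1}}$ is the signed number of real lines with two conjugate contacts of order $m+1$. The case $m=1$ is \eqref{eq:klein}.

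Forgetting the signs, we get lower bounds for the numbers of real lines. In Section \ref{sec:sharp} we show that one hypersurface attains all of them.

\medskip
\noindent\textbf{Theorem \ref{thm:sharp}.} \emph{For all $m$ and $d$ there is a regular real form whose real Pl\"ucker lines are all balanced and have sign $+1$.}
\medskip

For even $d$ it follows that the least possible number of real Pl\"ucker lines is exactly $P_m(d)\binom{d/2-1}{m}$ (Corollary \ref{cor:min}). This has order $d^{2m}$, while the number of complex Pl\"ucker lines has order $d^{4m}$ by \cite[Section 6]{fj}.

In Section \ref{sec:complete} we show that the list of formulas is complete.

\medskip
\noindent\textbf{Theorem \ref{thm:complete}.} \emph{Let $\varphi(L)$ be an integer which depends only on the multiplicities of the real and of the nonreal roots on a balanced line $L$. The sum $\sum_L\eps(L)\varphi(L)$ is the same for all regular real forms if and only if $\varphi$ is an integer combination of the $w_\nu$.}
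\medskip

In Section \ref{sec:fields} we replace $\R$ by any field $K$ of characteristic zero or greater than $d$. The sign becomes a determinant $J(L)$, and the number of halves becomes a quadratic form $h_\nu(L)$. Let $\Lambda(L)$ be the product of the multiplicities of the roots on $L$.

\medskip
\noindent\textbf{Theorem \ref{thm:witt}.} \emph{For every regular form over $K$, the following holds in the Witt ring of $K$:}
\[ \sum_L\Tr_{K(L)/K}\big(\langle \Lambda(L)J(L)\rangle\, h_\nu(L)\big)=\Kl_\nu(d)\,\langle1\rangle. \]
\medskip

Appendix \ref{sec:trans} contains the dimension counts used along the way.

\section{Signed counts}\label{sec:signed}

\subsection{The sign of a line}\label{sec:sign}

Let $L=\PP(W)$ be a Pl\"ucker line defined over a field $K$ of characteristic zero or greater than $d$. Linear coordinates $x_0,x_1,y_1,\dots,y_m$ on $V$ are \emph{adapted} to $L$ if $L=\{y=0\}$ and the point $x_0=0$ of $L$ is not a multiple root. Such coordinates exist over $K$. Put $t=x_1/x_0$, let $R(t)$ be the monic polynomial with divisor $R_L$, and put
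\[ f_i(t)=\frac{\partial f}{\partial y_i}(1,t,0,\dots,0). \]
We define
\[ J(L)=\det(f_1,\,tf_1,\,\dots,\,f_m,\,tf_m), \]
where the $2m$ polynomials are written in the basis $1,t,\dots,t^{2m-1}$ of $K[t]/(R)$.

This determinant has an intrinsic meaning. For a nonzero form $R$ on $W$ put
\[ N_R=\Pol^d(W)/R\cdot\Pol^{d-\deg R}(W). \]
The \emph{coincident root stratum} of $f|_W$ consists of the forms with the same root multiplicities. Moving the roots and the scalar factor shows that its tangent space at $f|_W$ consists of the multiples of $R$, where $R$ defines $R_L$. So $N_R$ is its normal space. The derivative of $W\mapsto f|_W$ gives a linear map
\[ \delta_L\colon T_W\Gr_2(V)=\Hom(W,V/W)\longrightarrow N_R. \]
Nearby lines have equations $y_i=a_ix_0+a_i'x_1$. In the coordinates $a_1,a_1',\dots,a_m,a_m'$ the determinant of $\delta_L$ is $J(L)$.

\begin{definition}\label{def:regular}
The form $f$ is \emph{regular} if, over an algebraic closure, every line has excess at most $2m$ and $J(L)\ne0$ for every Pl\"ucker line.
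\end{definition}

In characteristic zero the regular forms contain a dense Zariski open set (Lemma \ref{lem:generic}).

Now let $K=\R$. Let $C(W)$ be the convex cone of nonzero nonnegative forms of degree $2m$ on $W$. The spaces $N_R$ form a vector bundle over $C(W)$.

\begin{lemma}\label{lem:orient}
An orientation of $W$ determines orientations of this bundle and of $\Hom(W,V/W)$. The bases used to define $J(L)$ are positive when $(x_0,x_1)$ is positive. Reversing the orientation of $W$ multiplies both orientations by $(-1)^m$.
\end{lemma}

\begin{proof}
The monomials $1,t,\dots,t^{2m-1}$ trivialize the bundle over the convex subset where $R(0,1)>0$. Since $C(W)$ is contractible, this orients the whole bundle. At a positive definite $R$ the basis depends continuously on $(x_0,x_1)$, so only the orientation of $(x_0,x_1)$ matters. Replacing $x_1$ by $-x_1$ changes the sign of $m$ basis vectors. The statement about $\Hom(W,V/W)$ follows from
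\[ \det\Hom(W,V/W)=(\det W^\vee)^m\otimes\det(V/W)^2. \qedhere \]
\end{proof}

\begin{definition}
The \emph{sign} $\eps(L)$ of a balanced line of a regular real form is the sign of $J(L)$. By Lemma \ref{lem:orient} it does not depend on the coordinates.
\end{definition}

\begin{example}\label{ex:sign}
For $m=1$, $J(L)$ is the determinant of multiplication by $f_1$ on $K[t]/(R)$. This is $f_1(p)f_1(q)$, where $R_L=p+q$. It is positive for real flexes and for solitary bitangents.

For $m=2$ and $R=t^4$, suppose that $f_1(0)\ne0$ and $f_2/f_1=c_0+c_1t+c_2t^2+c_3t^3+\cdots$. Then $J(L)=f_1(0)^4(c_2^2-c_1c_3)$, which takes both signs. For this reason our formulas give no analogue of Klein's upper bound $i\le d(d-2)$.
\end{example}

\subsection{The formula}

\begin{theorem}\label{thm:main}
For every regular real form $f$ and every partition $\nu$ of $m$,
\[ \sum_{L\text{ balanced}}\eps(L)\,w_\nu(L)=\Kl_\nu(d). \]
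\end{theorem}

It is convenient to collect these formulas into one. Introduce variables $u_1,u_2,\dots$ and put
\[ u(s)=1+u_1s+u_2s^2+\cdots,\qquad u(s)^2=1+v_1s+v_2s^2+\cdots, \]
with $u_0=v_0=1$. Let $w(L)=\sum_\nu w_\nu(L)u_{\nu_1}\cdots u_{\nu_k}$. A half is chosen independently at each real root and at each conjugate pair of roots. So for a balanced line $w(L)$ is a product, with
\begin{itemize}
\item a factor $u_j$ for each real root of multiplicity $2j+1$, and
\item a factor $v_j$ for each conjugate pair of roots of multiplicity $j+1$.
\end{itemize}
By the multinomial theorem, Theorem \ref{thm:main} is equivalent to
\begin{equation}\label{eq:master}
\sum_{L\text{ balanced}}\eps(L)\,w(L)=P_m(d)\cdot[s^m]\,u(s)^{D},
\end{equation}
where $[s^m]$ takes the coefficient of $s^m$.

\begin{example}
For a surface in $\PP^3$ there are five kinds of balanced lines. With the notation of \eqref{eq:onepart}, the coefficients of $u_2$ and $u_1^2$ give
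\begin{align*}
N_5+2N_{3,\bar3}&=d(d-2)(d-4),\\
N_{3,3}+N_{3,\bar3}+2N_{3,2,\bar2}+4N_{2,\bar2,2,\bar2}&=\tfrac12d(d-2)(d-4)(d-5).
\end{align*}
\end{example}

\subsection{Earlier formulas}\label{sec:earlier}

Modern proofs of \eqref{eq:klein} were given by Viro \cite{viro}, Wall \cite{wall} and Ronga \cite{ronga}. Coolidge \cite{coolidge} showed that for plane curves there is no further relation of this kind. Blomme, Brugall\'e and Garay \cite{bbg} found a signed count of the real bitangents of a curve of even degree which depends only on the topology of the curve. It gives the lower bound $d(d-2)/2$, which is the value in Corollary \ref{cor:min} for $m=1$.

Finashin and Kharlamov \cite{fk} and Okonek and Teleman \cite{ot} proved that the signed number of real lines \emph{contained} in a generic hypersurface of degree $d=2m+1$ in $\PP^{m+2}$ is $d!!$. For $d=2m+1$, formula \eqref{eq:onepart} becomes $N_d=d!!$. This case is closely related to their theorem through the cyclic covers discussed in \cite[Section 5.2]{fj}. Our calculation of the Euler class of $F_1$ in Section \ref{sec:euler} follows \cite{fk}. For $m\ge2$ and $d>2m+1$ we know of no earlier form of Theorem \ref{thm:main}.

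Counts with values in quadratic forms were developed by Kass and Wickelgren \cite{kw}, among others. Larson and Vogt \cite{lv} treated the bitangents of a quartic, and McKean, Muratore and Ong \cite{mmo} treated lines with a contact of order $2m+1$. Both papers orient their bundles relative to an auxiliary divisor, and the totals depend on choices. The use of coherent duality over $\Z$ in Section \ref{sec:fields} follows Bachmann and Wickelgren \cite{bw}. We twist the duality by an involution, which removes the need for a relative orientation.

The idea of adding cooriented real strata to obtain an integral cocycle is due to Vassiliev \cite{vassiliev}, and Section \ref{sec:complete} is a wall-crossing argument in that spirit. Section \ref{sec:sharp} uses the Newton polygon scaling familiar from Viro's patchworking. Perturbations of a multiple conic are used to locate bitangents in \cite{bbg}.

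\section{Proof of the formula}\label{sec:proof}

A half of type $\nu$ is supported on $k$ of the $D$ distinct roots. So if $k>D$, both sides of Theorem \ref{thm:main} vanish. We assume $k\le D$.

\subsection{A local calculation}

The following lemma will also be used over other fields. Let $L$ be a Pl\"ucker line with adapted coordinates, and suppose that
\[ R(t)=\prod_{i=1}^k(t-z_i)^{\nu_i}(t-z_i')^{\nu_i}, \]
where the $z_i$ are distinct and the $z_i'$ are distinct. We allow $z_i=z_j'$. Now let the line and the $2k$ numbers $z_i,z_i'$ vary independently. Dividing with remainder, write the restriction of $f$ to the line as $Rg+r$ with $\deg r<2m$. At the initial point $r=0$, and $g$ has a simple root at each root of $f|_L$.

\begin{lemma}\label{lem:jac}
At the initial point, the Jacobian determinant of
\[ (a_1,a_1',\dots,a_m,a_m',\,z,\,z')\longmapsto\big(r,\ (g(z_i))_i,\ (g(z_i'))_i\big) \]
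is $J(L)\Lambda(L)\prod_i g'(z_i)g'(z_i')$, where $\Lambda(L)=\prod_p\lambda_p$.
\end{lemma}

\begin{proof}
Denote first variations by dots. The variation of the restriction of $f$ is $\dot Rg+R\dot g+\dot r$. Since $g$ vanishes at every root of $R$, the term $\dot Rg$ is divisible by $R$. So $\dot r$ depends only on the variation of the line, and it is given by $\delta_L$. The Jacobian matrix is therefore block triangular, and its first block has determinant $J(L)$.

For the second block, fix the line. Then
\[ \dot g=-g\,\frac{\dot R}{R}=g\sum_j\nu_j\Big(\frac{\dot z_j}{t-z_j}+\frac{\dot z_j'}{t-z_j'}\Big). \]
Hence the variation of $g(z_i)$ is
\[ g'(z_i)\Big((1+\nu_i)\dot z_i+\sum_{j:\,z_j'=z_i}\nu_j\dot z_j'\Big), \]
and symmetrically for $g(z_i')$. The linear forms in brackets split into one block for each multiple root $p$. If $p$ occurs once in the list $z,z'$, with index $i$, the block is $1+\nu_i=\lambda_p$. If $p=z_i=z_j'$, its determinant is $(1+\nu_i)(1+\nu_j)-\nu_i\nu_j=\lambda_p$.
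\end{proof}

\subsection{The space of halves}

Fix a Euclidean metric on $V$. Let $\tilde G$ be the Grassmannian of oriented planes in $V$, oriented by Lemma \ref{lem:orient}, and let $S$ be its tautological bundle. Let $M\to\tilde G$ be the fibre product of $k$ copies of $\PP(S\otimes\C)$. With the complex orientation on the fibres, $M$ is a closed oriented manifold of dimension $2m+2k$.

For $(W,z_1,\dots,z_k)\in M$, let $\ell_i$ be a complex linear form of norm one on $W$ vanishing at $z_i$. The form
\[ R_z=\prod_i(\ell_i\bar\ell_i)^{\nu_i}\in C(W) \]
depends smoothly on the point of $M$. Define two bundles on $M$ by their fibres:
\[ F_1=N_{R_z},\qquad F_2=\Pol^D(W_\C)/\ell_1\cdots\ell_k\Pol^{D-k}(W_\C). \]
The first is real of rank $2m$, oriented by Lemma \ref{lem:orient}. The second is complex of rank $k$.

Using a metric on $\Pol^d(S)$, write $f|_W=R_zg+r$ with $r$ orthogonal to the multiples of $R_z$. The classes of $r$ and $g$ define a section $\sigma$ of $F_1\oplus F_2$.

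\begin{lemma}\label{lem:index}
The Euler number of $F_1\oplus F_2$ is $2\prod_je_j!\cdot\sum_L\eps(L)w_\nu(L)$.
\end{lemma}

\begin{proof}
At a zero of $\sigma$ we have $f|_W=R_zg$, with $g$ real and divisible by $\ell_1\cdots\ell_k$. So $g$ vanishes at every $z_i$ and every $\bar z_i$, and $R_L$ contains the divisor of $R_z$. By regularity the two are equal. Then $g$ has only simple roots, so the $z_i$ are distinct and $\sum\nu_iz_i$ is a half of $L$ of type $\nu$. Conversely, each half of type $\nu$ gives $2\prod e_j!$ zeros, by orienting $W$ and numbering the points.

To find the index of a zero, take adapted coordinates with $(x_0,x_1)$ positive. We may rescale $R_z$ to be monic and use division with remainder in place of the orthogonal splitting. These changes multiply $g$ by a positive function and add to it a term linear in $r$, so they preserve the index. Trivialize $F_2$ by the values at the $z_i$. The complexified derivative of $\sigma$ is then the matrix of Lemma \ref{lem:jac}, with $z_i'=\bar z_i$. Its determinant is
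\[ J(L)\Lambda(L)\prod_i|g'(z_i)|^2, \]
so the zero is nondegenerate and has index $\eps(L)$.
\end{proof}

\subsection{The Euler number}\label{sec:euler}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(x_0,x_1)$ be a positive orthonormal basis of $W^\vee$, and put $Q=x_0^2+x_1^2$. The segment from $R_z$ to $Q^m$ lies in $C(W)$. So $F_1$ is isomorphic, as an oriented bundle, to the pullback of the bundle $N_{Q^m}$ on $\tilde G$.

The powers of $Q$ filter $N_{Q^m}$, with quotients $\Pol^a(S)/Q\Pol^{a-2}(S)$ for $a=d,d-2,\dots,d-2m+2$. The basis
\[ 1,\ t,\ 1+t^2,\ t(1+t^2),\ \dots,\ t(1+t^2)^{m-1} \]
is unitriangular with respect to the monomials. So the orientation of $N_{Q^m}$ is obtained by orienting each quotient by $x_0^a,\ x_0^{a-1}x_1$.

Let $\mathcal L$ be the complex line bundle spanned by $\zeta=x_0-ix_1$. Expand a real form of degree $a$ in $\zeta,\bar\zeta$ and keep the term with $\zeta^a$. This identifies the corresponding quotient with $\mathcal L^a$. It sends $x_0^a$ to $2^{-a}\zeta^a$ and $x_0^{a-1}x_1$ to $2^{-a}i\zeta^a$, so it preserves orientation. The case $a=1$ gives $S^\vee\cong\mathcal L$. Therefore
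\[ e(N_{Q^m})=P_m(d)\,e(S^\vee)^m. \]
The linear forms $y_1,\dots,y_m$ define a section of $(S^\vee)^{\oplus m}$. It vanishes at one plane, taken with both orientations, and both zeros have index $+1$. So $\int_{\tilde G}e(S^\vee)^m=2$.

Thus $e(F_1)$ is pulled back from the top degree of the base, and it remains to integrate $e(F_2)$ over one fibre $(\C\PP^1)^k$. A form of degree $D$ with distinct roots gives a holomorphic section of $F_2$ on this fibre. Its zeros are the ordered $k$-tuples of distinct roots, and they are simple. Hence
\[ \int_Me(F_1\oplus F_2)=2P_m(d)\,D(D-1)\cdots(D-k+1). \]
Comparison with Lemma \ref{lem:index} proves the theorem.
\end{proof}

\section{Sharpness of the lower bounds}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For all $m\ge1$ and $d\ge2m+1$ there is a regular real form whose real Pl\"ucker lines are all balanced and have sign $+1$. If $d$ is even, it can be chosen so that these lines have no real multiple roots.
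\end{theorem}

We write down a family of forms and bound the number of their real Pl\"ucker lines from above. The bound will agree with the right-hand side of \eqref{eq:master}, and this will force all signs to be positive.

\subsection{The construction}

Let $Q$ be the Euclidean quadratic form on $V$. To an oriented plane with positive orthonormal basis $v,v'$ associate the vector $z=(v+iv')/2$. This identifies $\tilde G$ with the complex quadric $\mathcal Q=\{Q=0\}$, which has complex dimension $m$. The corresponding complex line is parametrized by $t\mapsto[tz+\bar z]$. In this coordinate conjugation is $t\mapsto1/\bar t$, and $Q(tz+\bar z)=t$.

In this section the indices $i,j$ run over the integers in $[-d,d]$ congruent to $d$ modulo $2$. Choose generic real forms $H_j$ of degree $j$ for $j\ge0$, and put
\[ f_\eta=\sum_{j\ge0}\eta^{j^2}Q^{(d-j)/2}H_j,\qquad\eta>0. \]
By Bertini's theorem the divisors $\{H_j=0\}$ with $j>0$ are smooth and cross normally on $\mathcal Q$. If $d$ is even, $H_0$ is a nonzero constant. Since $H_d$ is generic, the member with $\eta=1$ lies in the open set of Lemma \ref{lem:generic}. So $f_\eta$ is regular for all but finitely many $\eta$.

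The term with $H_j$ contributes to the coefficient of $t^{(d+i)/2}$ only if $|i|\le j$. Therefore
\begin{equation}\label{eq:restr}
f_\eta(tz+\bar z)=\sum_i\eta^{i^2}b_i(z,\eta)\,t^{(d+i)/2},
\end{equation}
where $b_i$ is a polynomial in $z,\bar z,\eta$, $b_{-i}=\bar b_i$, and $b_i(z,0)=H_i(z)$ for $i\ge0$.

\subsection{Limits of Pl\"ucker lines}

Consider a sequence of oriented real Pl\"ucker lines $[z]$ of $f_\eta$, with $\eta\to0$ and $[z]\to[z_0]\in\mathcal Q$. Near $[z_0]$ we choose the vector $z$ as a smooth function of $[z]$. Let
\[ I=\{i>0: H_i(z_0)=0\}. \]
Normal crossings give $|I|\le m$. Call $j$ a \emph{vertex} if $b_j(z_0,0)\ne0$, and let $j_0<\dots<j_q$ be the vertices. Then $q=d-2|I|\ge D$.

On the circle $|t|=\eta^{-4j}$, the $i$-th term of \eqref{eq:restr} has absolute value
\[ |b_i|\,\eta^{(i-j)^2-j^2-2jd}. \]
If $j$ is a vertex, the $j$-th term dominates all the others. By Rouch\'e's theorem, the annulus between the circles of $j_{h-1}$ and $j_h$ contains exactly
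\[ n_h=(j_h-j_{h-1})/2\ge1 \]
roots, counted with multiplicity. But a Pl\"ucker line has only $D$ distinct roots. It follows that $q=D$, that $|I|=m$, and that the $h$-th annulus contains a single root, of multiplicity $n_h$. There are no other roots, so $j_0=-d$ and $j_D=d$. In particular $d\notin I$.

Conjugation exchanges the annuli $h$ and $D+1-h$. So for even $d$ no root is real. For odd $d$ only the middle root is real, and its multiplicity is the least positive vertex, which is odd. In both cases the line is balanced, and $w(L)$ is determined by $I$.

We can now write \eqref{eq:restr} as
\begin{equation}\label{eq:factor}
\eta^{d^2}c\prod_{h=1}^D\big(1+\eta^{2(j_{h-1}+j_h)}\rho_ht\big)^{n_h},
\qquad c,\rho_h\in\C^*,\quad \rho_{D+1-h}=1/\bar\rho_h.
\end{equation}
Here $c=b_{-d}$. We have $\sum_{h\le l}2n_h(j_{h-1}+j_h)=j_l^2-d^2$, so Jensen's formula on the circle of $j_l$ gives
\[ |c|\prod_{h\le l}|\rho_h|^{n_h}=|b_{j_l}|\,(1+o(1)). \]
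Thus $c$ and the $\rho_h$ stay in a compact subset of $\C^*$. Passing to a subsequence, we may assume that they converge.

Write the coefficient of $t^{(d+i)/2}$ in \eqref{eq:factor} as $\eta^{i^2}B_i(c,\rho,\eta)$. The exponents $2(j_{h-1}+j_h)$ increase strictly with $h$. So the least power of $\eta$ in this coefficient is obtained by using the factors in order. Its exponent is the piecewise linear interpolation of $i^2$ between the vertices, which exceeds $i^2$ unless $i$ is a vertex. Hence $B_i$ is a polynomial, and
\[ B_i(c,\rho,0)=0\quad(i\in I),\qquad B_{j_l}(c,\rho,0)=c\prod_{h\le l}\rho_h^{n_h}. \]

Our lines satisfy the system
\begin{equation}\label{eq:system}
b_i(z,\eta)=B_i(c,\rho,\eta),\qquad i\in I\cup\{j_0,\dots,j_D\},
\end{equation}
of $m+D+1$ complex equations in the unknowns $([z],c,\rho)$. At $\eta=0$ it becomes
\[ H_i(z)=0\quad(i\in I),\qquad c=b_{-d}(z,0),\qquad\rho_h^{n_h}=\frac{b_{j_h}(z,0)}{b_{j_{h-1}}(z,0)}. \]
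By B\'ezout's theorem, the first group of equations has $2\prod_{i\in I}i$ solutions on $\mathcal Q$. Over each of them, at most $\prod_{h\ge(D+1)/2}n_h$ solutions $(c,\rho)$ have the symmetry required in \eqref{eq:factor}. All these solutions are nondegenerate. By the implicit function theorem, each has a neighbourhood containing exactly one solution of \eqref{eq:system} for small $\eta$.

The argument applies to a subsequence of any sequence of lines with $\eta\to0$. So for small $\eta$ every oriented real Pl\"ucker line of $f_\eta$ is one of these finitely many solutions. Dividing by $2$ for the orientations, we obtain the coefficientwise inequality
\begin{equation}\label{eq:upper}
\sum_Lw(L)\ \le\ U(d,m):=\sum_I\ \prod_{i\in I}i\prod_{h\ge(D+1)/2}n_h\gamma_h.
\end{equation}
Here $I$ runs over the $m$-element sets of positive indices less than $d$. The factor $\gamma_h$ is $v_{n_h-1}$ for $h>(D+1)/2$, and $u_{(n_h-1)/2}$ for $h=(D+1)/2$.

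\subsection{Summing the contributions}

The sum $U(d,m)$ makes sense for all $d\ge2m\ge0$.

\begin{lemma}\label{lem:sum}
$U(d,m)=P_m(d)\,[s^m]u(s)^D$.
\end{lemma}

\begin{proof}
For $D=0$ both sides are $1$ if $m=0$, and $0$ otherwise. For $D=1$ the only set is $I=\{1,3,\dots,d-2\}$, and both sides are $d!!\,u_m$.

Let $D\ge2$. Sort the sets $I$ by the number $r$ such that $d-2,\dots,d-2r\in I$ and $d-2r-2\notin I$. Then $n_D=r+1$, so
\[ U(d,m)=\sum_{r=0}^m(r+1)v_r\,(d-2)\cdots(d-2r)\,U(d-2r-2,\,m-r). \]
We have $\sum_r(r+1)v_rs^r=(su^2)'$. By induction on $D$,
\begin{align*}
U(d,m)&=P_m(d-2)\,[s^m]\,(su^2)'u^{D-2}
=P_m(d-2)\,[s^m]\Big(u^D+\frac{2s}{D}(u^D)'\Big)\\
&=P_m(d-2)\,\frac dD\,[s^m]u^D=P_m(d)\,[s^m]u^D.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $f_\eta$ with $\eta$ small. We saw that its real Pl\"ucker lines are balanced, and that they have no real roots if $d$ is even. By \eqref{eq:upper}, Lemma \ref{lem:sum} and \eqref{eq:master},
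\[ \sum_Lw(L)\le\sum_L\eps(L)w(L) \]
coefficientwise. Each $w(L)$ is nonzero and has nonnegative coefficients, so every sign is $+1$.
\end{proof}

\begin{corollary}\label{cor:min}
Let $f$ range over the regular real forms of degree $d$.
\begin{enumerate}
\item For each $\nu$, the minimum of $\sum_Lw_\nu(L)$ is $\Kl_\nu(d)$.
\item The number of real Pl\"ucker lines is at least $P_m(d)\binom{d/2-1}{m}$. For even $d$ this is its minimum.
\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorems \ref{thm:main} and \ref{thm:sharp}. For the second, put $u(s)=(1-s)^{-1/2}$ in \eqref{eq:master}. Then $0<u_j\le1$ and $v_j=1$. So $0<w(L)\le1$ for balanced lines, and $w(L)=1$ if $L$ has no real multiple root. The right-hand side of \eqref{eq:master} becomes $P_m(d)\binom{d/2-1}{m}$, and Theorem \ref{thm:sharp} gives equality for even $d$.
\end{proof}

\section{Completeness of the formulas}\label{sec:complete}

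The \emph{real type} of a real binary form records the multiplicities of its real multiple roots and of its conjugate pairs of multiple roots. Let $\mathcal T$ be the set of real types of forms of degree $d$ and excess $2m$ whose real roots have odd multiplicity. Each $w_\nu$ is a function on $\mathcal T$.

\begin{theorem}\label{thm:complete}
Let $\varphi\colon\mathcal T\to\Z$. The sum $\sum_L\eps(L)\varphi(L)$ over the balanced lines is the same for all regular real forms if and only if $\varphi$ is an integer combination of the $w_\nu$, where $\nu$ runs over the partitions of $m$ with at most $D$ parts. These $w_\nu$ are linearly independent.
\end{theorem}

\begin{proof}
The types in $\mathcal T$ without conjugate pairs are $(2\nu_1+1,\dots,2\nu_k+1)$ with $k\le D$. On such a type $w_\nu$ is $1$ and the other weights vanish. This proves independence. In view of Theorem \ref{thm:main}, it remains to show that $\varphi=0$ if the sum is constant and $\varphi$ vanishes on the types without pairs.

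Suppose not, and choose $\tau\in\mathcal T$ with $\varphi(\tau)\ne0$ and as few pairs as possible. Replace one pair of $\tau$, of multiplicity $j+1$, by a real root of multiplicity $2j+2$. This gives a real type $\tau_0$ of excess $2m+1$. Let $\lambda$ be its underlying partition.

The real pairs $(f_0,L_0)$ of type $\tau_0$ form a nonempty open subset of the real locus of the smooth irreducible variety $I_\lambda$ of Appendix \ref{sec:trans}. So they are Zariski dense in $I_\lambda$. By Lemma \ref{lem:wall} we can choose one such that $L_0$ is the only line of excess greater than $2m$, the form $f_0$ has finitely many Pl\"ucker lines, and $\delta_{L_0}$ is injective.

Choose a generic real form $f^*$, and consider the pencil $f_0+\kappa f^*$. Its members are regular for small $\kappa\ne0$. The image of $\delta_{L_0}$ is a hyperplane, so $(W,\kappa)\mapsto(f_0+\kappa f^*)|_W$ is transversal at $(L_0,0)$ to the stratum of type $\tau_0$. Let $\Omega$ be a small closed ball around $L_0$ in the real Grassmannian, containing no Pl\"ucker line of $f_0$. For small $\kappa$ there is no Pl\"ucker line on $\partial\Omega$. We compare the sums for small positive and small negative $\kappa$.

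\emph{Lines outside $\Omega$.} Here no line has excess greater than $2m$ for small $\kappa$. In the complement of the forms of excess greater than $2m$, each type in $\mathcal T$ is a closed submanifold of codimension $2m$. By Lemma \ref{lem:orient}, the signed number of lines of this type is an intersection number with that submanifold. It is invariant under homotopy, so these lines contribute equally on the two sides.

\emph{Lines inside $\Omega$.} A nearby form of excess $2m$ arises from $f_0|_{L_0}$ by splitting one root into two distinct roots. If the result is balanced, the root that splits is the real root of multiplicity $2j+2$. If it splits into two real roots, the result has fewer pairs than $\tau$, and $\varphi$ vanishes on it. Otherwise the result has type $\tau$.

Near each multiple root, take the monic factor of the restricted form whose roots are close to it, and translate it so that these roots have sum zero. By transversality, the remaining coefficients of these factors form a real analytic coordinate system on the space of pairs $(W,\kappa)$ near $(L_0,0)$. In these coordinates, type $\tau$ is the single arc on which the chosen factor is $(t^2+c)^{j+1}$ with $c>0$ and all other factors are pure powers.

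Along this arc $\kappa$ is an analytic function of $c\ge0$ which vanishes at $c=0$. It is not identically zero, by the choice of $\Omega$. So it is strictly monotone for small $c$. Hence $\Omega$ contains exactly one line of type $\tau$ on one side of $\kappa=0$, and none on the other.

The sum therefore jumps by $\pm\varphi(\tau)\ne0$, a contradiction.
\end{proof}

In particular, for $d>2m+1$ the signed number $N_{2m+1}$ is not an invariant by itself. The term $2N_{m+1,\overline{m+1}}$ in \eqref{eq:onepart} is the only way to correct it using types with conjugate pairs.

\section{Klein formulas over other fields}\label{sec:fields}

\subsection{The formula in the Witt ring}

Let $K$ be a field of characteristic zero or greater than $d$, and let $\Witt(K)$ be its Witt ring. Let $f$ be a regular form over $K$. We regard a Pl\"ucker line $L$ as a closed point of the Grassmannian, with residue field $K(L)$, and compute $J(L)$ in adapted coordinates over $K(L)$.

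Consider the ordered pairs $(A,B)$ of effective divisors of type $\nu$, over a separable closure of $K(L)$, such that $A+B=R_L$. This finite Galois set defines an \'etale $K(L)$-algebra $\mathcal A_\nu(L)$. Exchanging $A$ and $B$ defines an involution $\iota$ of the algebra. Let $h_\nu(L)$ be the symmetric bilinear form
\[ (\xi,\xi')\longmapsto\Tr_{\mathcal A_\nu(L)/K(L)}\big(\xi\cdot\iota^*\xi'\big). \]

For $K(L)=\R$ the signature of $h_\nu(L)$ is $w_\nu(L)$. Indeed, decompose the pairs into orbits under $\iota$ and conjugation. An orbit consisting of pairs with $B=\bar A$ gives a positive definite form, and every other orbit gives a form of signature zero.

\begin{theorem}\label{thm:witt}
For every regular form $f$ over $K$ and every partition $\nu$ of $m$,
\[ \sum_L\Tr_{K(L)/K}\big(\langle\Lambda(L)J(L)\rangle\,h_\nu(L)\big)=\Kl_\nu(d)\,\langle1\rangle\quad\text{in }\Witt(K). \]
The sum runs over the Pl\"ucker lines with $\mathcal A_\nu(L)\ne0$. For these lines $K(L)/K$ is separable, and the term of $L$ does not depend on the adapted coordinates.
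\end{theorem}

\begin{example}
For $\nu=(m)$, let $\Delta_L$ be the discriminant of the two contact points of a line with two contacts of order $m+1$. Then $h_\nu(L)=\langle2,-2\Delta_L\rangle$, and the theorem says that
\begin{multline*}
\sum_{\lambda=(2m+1)}\Tr_{K(L)/K}\langle(2m+1)J(L)\rangle\\
+\sum_{\lambda=(m+1,m+1)}\Tr_{K(L)/K}\langle2J(L),-2J(L)\Delta_L\rangle
=d(d-2)\cdots(d-2m)\,\langle1\rangle.
\end{multline*}
The first sum runs over the highly tangent lines of \cite{mmo}. The second sum makes the total independent of the hypersurface and of all choices.
\end{example}

\begin{example}
Let $m=1$. By Example \ref{ex:sign}, $J(L)$ is a square for a flex, and a norm from $\mathcal A_\nu(L)$ for a bitangent. Also $\langle2,-2\Delta\rangle=2\langle1\rangle-\langle2,2\Delta\rangle$. So the trace forms of the \'etale algebras of flexes, of bitangents and of contact points of bitangents satisfy
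\[ \langle3\rangle\,q_{\rm flexes}+2\,q_{\rm bitangents}-q_{\rm contacts}=d(d-2)\,\langle1\rangle. \]
Over $\R$ the signature of this identity is \eqref{eq:klein}.
\end{example}

As before, both sides of Theorem \ref{thm:witt} vanish for $k>D$, so we assume $k\le D$. We will realize the left-hand side as the fibre of a bilinear form defined over $\Z$.

\subsection{The space of pairs}

Let $G=\Gr_2(\Z^{m+2})$, with tautological bundle $S$. Let $X$ be the fibre product over $G$ of the bundles of lines $\PP(\Pol^{e_j}(S))$, and let $Y=X\times_GX$. This is a smooth projective scheme over $\Z$ of relative dimension $2m+2k$, with an involution $\iota$ exchanging the factors. A point of $Y$ is a plane $W$ together with forms $\alpha_j,\beta_j$ of degree $e_j$ on $W$, each up to a scalar. Put
\[ A=\prod\alpha_j^{\,j},\qquad B=\prod\beta_j^{\,j},\qquad\alpha=\prod\alpha_j,\qquad\beta=\prod\beta_j. \]

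Let $H=AB\Pol^D(S)$, a subbundle of $\Pol^d(S)$. Define
\begin{gather*}
E_1=\Pol^d(S)/H,\\
E_\alpha=H/AB\alpha\Pol^{D-k}(S),\qquad E_\beta=H/AB\beta\Pol^{D-k}(S),\\
E=\big(\Pol^d(S)\oplus E_\alpha\oplus E_\beta\big)\big/\{(h,-h,-h):h\in H\}.
\end{gather*}
The bundle $E$ is an extension of $E_1$ by $E_\alpha\oplus E_\beta$, so it has rank $2m+2k$. The class of $(f|_W,0,0)$ is a section $\sigma_f$ of $E$. It vanishes exactly where $f|_W=ABg$ with $g$ divisible by $\alpha$ and by $\beta$. Its zero scheme is invariant under $\iota$.

Linear coordinates $x_0,x_1,y_1,\dots,y_m$, over any ring, define a \emph{chart} of $Y$. It is the open set where $W$ has equations $y_i=a_ix_0+a_i'x_1$ and no $\alpha_j$ or $\beta_j$ vanishes at $x_0=0$. There we take the $\alpha_j$ and $\beta_j$ to be monic in $t$. As coordinates we use the $a_i,a_i'$, then the coefficients of the $\alpha_j$, then those of the $\beta_j$.

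As a basis of $E$ we use $1,\dots,t^{2m-1}$ in $\Pol^d(S)$, then $AB,\dots,t^{k-1}AB$ in $E_\alpha$, then the same in $E_\beta$. If $f|_W=ABg+r$ is division with remainder, then
\[ \sigma_f=(r,\ g\bmod\alpha,\ g\bmod\beta). \]
The coordinates and the basis determine a generator $\theta$ of $\omega_Y\otimes\det E$ on the chart.

\begin{lemma}\label{lem:norm}
There is a line bundle $\mathcal M$ on $Y$ and an isomorphism $\omega_Y\otimes\det E\cong\mathcal M\otimes\iota^*\mathcal M$ such that, in every chart, $\theta=\mu\otimes\iota^*\mu$ for a generator $\mu$ of $\mathcal M$.
\end{lemma}

\begin{proof}
Let $\mathcal M_1=\omega_{X/G}\otimes\det E_\alpha$, with $\omega_{X/G}$ pulled back from the first factor. Then
\[ \omega_Y\otimes\det E=(\omega_G\otimes\det E_1)\otimes\mathcal M_1\otimes\iota^*\mathcal M_1, \]
and $\theta$ factors accordingly. It remains to treat $\omega_G\otimes\det E_1$.

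Put $\mathcal D=\det S^\vee$, and let $\mathcal O_A,\mathcal O_B$ be the line bundles spanned by $A$ and $B$. There is a canonical isomorphism $\det\Pol^a(S)\cong\mathcal D^{a(a+1)/2}$, which takes the wedge of the monomials to a power of $x_0\wedge x_1$. It gives
\[ \det E_1\cong\mathcal D^{m(2D+2m+1)}\otimes(\mathcal O_A\otimes\mathcal O_B)^{-D-1}. \]
Also $\omega_G\cong\mathcal D^{-m}\otimes\det(V/S)^{-2}$. Hence $\omega_G\otimes\det E_1\cong\mathcal M_2\otimes\iota^*\mathcal M_2$, where
\[ \mathcal M_2=\mathcal D^{m(D+m)}\otimes\det(V/S)^{-1}\otimes\mathcal O_A^{-D-1}. \]
The basis $1,\dots,t^{2m-1},AB,\dots,t^DAB$ of $\Pol^d(S)$ is unitriangular with respect to the monomials. So these isomorphisms take the generator of the chart to $\mu_2\otimes\iota^*\mu_2$, where $\mu_2$ is the generator given by $x_0\wedge x_1$, the $y_i$ and the monic polynomial $A$. Take $\mathcal M=\mathcal M_1\otimes\mathcal M_2$.
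\end{proof}

\subsection{A bilinear form over the integers}

Let $\A$ be the affine space over $\Z$ of all forms $f$, and let $Z\subset Y\times\A$ be the zero scheme of the universal section. Let $U\subset\A$ be the open set over which the fibres of $Z$ are finite. A fibre can be infinite only if the hypersurface contains a line or has infinitely many lines of excess at least $2m$. So, by Lemma \ref{lem:two}, $U$ contains every point of $\A$ of codimension at most one.

Over $U$, the scheme $Z$ is cut out by $2m+2k$ equations in a smooth scheme of the same relative dimension. Therefore the projection $\pi\colon Z_U\to U$ is a finite flat local complete intersection.

We use duality for such a morphism (\cite[Chapter III]{hartshorne}, \cite{ss}; see also \cite[Section 2]{bw}). It provides a linear map
\[ \res\colon\pi_*\big((\omega_Y\otimes\det E)|_{Z_U}\big)\longrightarrow\mathcal O_U \]
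with the following properties. It commutes with base change. Multiplication followed by $\res$ identifies $\pi_*((\omega_Y\otimes\det E)|_{Z_U})$ with the dual of $\pi_*\mathcal O_{Z_U}$. On an \'etale fibre it is given by $\res(\xi\theta)=\Tr(\xi/\Jac\sigma_f)$.

By Lemma \ref{lem:norm}, the formula
\[ b(\xi,\xi')=\res(\xi\otimes\iota^*\xi') \]
defines a nondegenerate bilinear form on the vector bundle $\pi_*(\mathcal M|_{Z_U})$.

\begin{lemma}\label{lem:fibre}
If $f$ is regular over $K$, then the fibre $Z_f$ is \'etale, and $b_f$ is isometric to the left-hand side of Theorem \ref{thm:witt}.
\end{lemma}

\begin{proof}
At a geometric point of $Z_f$, every root of $AB$ is a root of $g$. By regularity $AB$ defines $R_L$, and $g$ has simple roots. So $\alpha$ and $\beta$ have simple roots, and the divisors of $A$ and $B$ have type $\nu$. Conversely, every pair in the definition of $\mathcal A_\nu(L)$ gives a point of $Z_f$.

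Use the chart of coordinates adapted to $L$. Let $z_i$ and $z_i'$ be the roots of $\alpha$ and $\beta$. Lemma \ref{lem:jac} computes the Jacobian with these roots as coordinates, and with the values of $g$ in place of its remainders. Returning to coefficients and remainders introduces Vandermonde determinants, by the same formula for $\alpha$ and for $\beta$. We obtain
\[ \Jac\sigma_f=J(L)\Lambda(L)\,\psi\cdot\iota^*\psi,\qquad
\psi=\frac{\prod_ig'(z_i)}{\operatorname{Van}(\alpha)\prod_j\operatorname{Van}(\alpha_j)}. \]
Here $\operatorname{Van}$ is the Vandermonde determinant of the roots, which we list in order of increasing $j$. The expression $\psi$ is symmetric in the roots of each $\alpha_j$, so it is a unit of $\mathcal A_\nu(L)$.

The Jacobian is nonzero, since $\Lambda(L)$ is invertible in $K$. So $Z_f$ is \'etale, its part over $L$ is $\operatorname{Spec}\mathcal A_\nu(L)$, and $K(L)/K$ is separable. On this part, in the generator $\mu$,
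\[ b_f(\xi,\xi')=\Tr_{\mathcal A_\nu(L)/K}\frac{\xi\cdot\iota^*\xi'}{J(L)\Lambda(L)\,\psi\cdot\iota^*\psi}. \]
Rescaling $\xi$ and $\xi'$ by $J(L)\Lambda(L)\psi$ gives the term of $L$ in the theorem. This term is a summand of $b_f$, so it does not depend on the coordinates.
\end{proof}

In particular $b$ is symmetric at the generic point of $U$, and hence everywhere.

\begin{proof}[Proof of Theorem \ref{thm:witt}]
Let $c_1,\dots,c_N$ be the coordinates of $\A$, and put $F_i=\Q(c_1,\dots,c_i)$. Consider the class of $b$ in $\Witt(F_N)$. Its second residue vanishes at every point of codimension one of $\A$, because $b$ is nondegenerate there.

We use two exact sequences. By Milnor's theorem \cite[Theorem 5.3]{milnor}, a class in $\Witt(F_{i-1}(c_i))$ comes from $\Witt(F_{i-1})$ if its second residues vanish at all irreducible polynomials in $c_i$. By \cite[Chapter IV, \S2]{mh}, a class in $\Witt(\Q)$ is an integer multiple of $\langle1\rangle$ if its second residues vanish at all primes.

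Suppose that the class of $b$ comes from $\gamma\in\Witt(F_i)$. Each of the valuations of $F_i$ just mentioned extends to the valuation of a point of codimension one of $\A$. The extension has the same uniformizer, and its residue field extension is purely transcendental. Such a field extension is injective on Witt rings. (For the prime $2$ this holds because $\Witt(\mathbb F_2)$ is detected by the parity of the rank.) So the residues of $\gamma$ vanish. By descending induction on $i$, we get $b=n\langle1\rangle$ in $\Witt(F_N)$ for some integer $n$.

Now let $f$ be regular over $K$, and let $x\in U$ be its image. The local ring at $x$ is regular and $2$ is invertible in it, so $b$ is diagonalizable over this ring. Take successive first residues along a regular system of parameters. This gives an additive map from $\Witt(F_N)$ to the Witt ring of the residue field of $x$, which sends $\langle a\rangle$ to $\langle a(x)\rangle$ for every unit $a$. Hence $b_f=n\langle1\rangle$ in $\Witt(K)$.

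To find $n$, take $K=\R$. Nonreal lines contribute forms of signature zero. By Lemma \ref{lem:fibre}, the signature of $b_f$ is therefore $\sum_L\eps(L)w_\nu(L)$. Theorem \ref{thm:main} gives $n=\Kl_\nu(d)$.
\end{proof}

\appendix
\section{Transversality}\label{sec:trans}

We work over an algebraically closed field and put $N=\dim\Pol^d(V)$. For $c\le d-1$, the binary forms of excess at least $c$ are the zero form and the forms with at most $d-c$ distinct roots. They make up a finite union of nonzero irreducible closed cones. Each of these cones is invariant under $\mathrm{GL}(2)$ and has codimension at least $c$.

\begin{lemma}\label{lem:two}
Let $c\le d-1$. In any characteristic, the triples $(f,L,L')$ with $L\ne L'$, both of excess at least $c$, form a set of dimension at most $N+4m-2c$.

The forms whose hypersurface contains a line, or has infinitely many lines of excess at least $2m$, form a set of codimension at least two.
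\end{lemma}

\begin{proof}
Fix $L\ne L'$, and let $\Gamma,\Gamma'$ be two of the cones above. If the lines are skew, restriction to the two lines is surjective. If they meet, its image is the hyperplane of pairs of forms which agree at the common point. By invariance, $\Gamma$ contains a form $g$ which is nonzero at this point. Since $(g,0)\in\Gamma\times\Gamma'$, the irreducible variety $\Gamma\times\Gamma'$ is not contained in the hyperplane. In both cases the preimage of $\Gamma\times\Gamma'$ has codimension at least $2c$. This proves the first statement.

For $c=2m$ the triples have dimension at most $N$. A form with infinitely many lines of excess at least $2m$ has a family of dimension at least two of pairs of such lines. So these forms have dimension at most $N-2$. The forms vanishing on some line have codimension at least $d+1-2m\ge2$.
\end{proof}

Assume now that the characteristic is zero. Let $\lambda$ be a partition with all parts at least two and $|\lambda|\le d$, and put $c=\sum(\lambda_i-1)$. Let $I_\lambda$ be the variety of pairs $(f,L)$ such that the multiple roots of $f$ on $L$ have multiplicities $\lambda$. It is smooth and irreducible of dimension $N+2m-c$. The kernel of the differential of the projection $I_\lambda\to\Pol^d(V)$ is the kernel of $\delta_L$, which is defined as in Section \ref{sec:sign} for any excess.

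\begin{lemma}\label{lem:generic}
The regular forms contain a dense Zariski open set.
\end{lemma}

\begin{proof}
A generic hypersurface contains no line, and $I_\lambda$ cannot dominate $\Pol^d(V)$ if $c>2m$. If $c=2m$, generic smoothness shows that the projection is \'etale over a dense open set. Over this set every $\delta_L$ is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:wall}
Suppose that $c=2m+1$. For a generic $(f,L)\in I_\lambda$, the line $L$ is the only line of excess greater than $2m$, the form $f$ has finitely many Pl\"ucker lines, and $\delta_L$ is injective.
\end{lemma}

\begin{proof}
The variety $I_\lambda$ has dimension $N-1$. By Lemma \ref{lem:two}, the triples with two lines of excess at least $2m+1$ have dimension at most $N-2$. This proves the first assertion. So the projection of $I_\lambda$ is generically injective, and its image has dimension $N-1$. The second assertion now follows from the second part of Lemma \ref{lem:two}. Finally, a generically injective morphism in characteristic zero is generically an immersion, which proves the third.
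\end{proof}

\end{document}
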